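\documentclass[11pt]{amsart}
\usepackage[textheight=615pt,textwidth=380pt,centering]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title[The Dini criterion in the John problem]{A short proof of the Dini criterion\\ in the John problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Wang and Zhang that a Dini type condition on $\mu$ separates small data global existence from blow up for $\partial_t^2u-\Delta_{\R^3}u=|u|^{1+\sqrt2}\mu(|u|)$. Blow up follows from one first order differential inequality, with no iteration or slicing. The argument needs neither slow variation of $\mu$ nor radial symmetry of the data, and it removes the loss in the upper bound of the lifespan.
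\end{abstract}

\maketitle

\section{Introduction}

The work of F. John \cite{John} identified $1+\sqrt2$ as the critical power for small solutions of the Cauchy problem
\begin{equation}\label{nlw}
\begin{cases}
\Box u:=\partial_t^2u-\Delta u=F(u),\qquad x\in\R^3,\\
u(0,x)=\vep f(x),\quad u_t(0,x)=\vep g(x),
\end{cases}
\end{equation}
with compactly supported data and $F$ of power type. The analogous question in other dimensions is the Strauss conjecture \cite{Strauss}. Throughout the paper we write
$$p=1+\sqrt2,\qquad\text{so that}\qquad p-2=1/p.$$
For $F(u)=|u|^p$, blow up was proved by Schaeffer \cite{Schaeffer}, and Zhou \cite{Zhou} showed that the lifespan satisfies $\log T(\vep)\sim\vep^{-p(p-1)}$.

We are concerned with the finer scale of nonlinearities
\begin{equation}\label{F}
\begin{gathered}
F(u)=|u|^p\mu(|u|)\in C^2(\R),\\
\mu:[0,\infty)\to[0,\infty)\ \text{continuous and nondecreasing}.
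\end{gathered}
\end{equation}

\subsection{Earlier results}

\subsubsection{Related model problems}
When a critical power is multiplied by a modulus of continuity $\mu$, the threshold is often an integral condition. Under additional assumptions on $\mu$ and the dimension, it is the convergence of $\int_0^1\mu(\la)\la^{-1}d\la$ for the damped wave equation (Ebert--Girardi--Reissig \cite{EGR}) and for Glassey type nonlinearities (Chen--Palmieri \cite{CP}).

\subsubsection{The John problem}
For $\mu(\la)=(\log 1/\la)^{-\gamma}$ near $0$, Chen and Reissig \cite{CR} found the critical value $\gamma=1/p$. Wang and Zhang \cite{WZ} then showed that the criterion for general $\mu$ is
\begin{equation}\label{dini}
\int_0^1\frac{\mu^p(\la)}{\la}\,d\la<\infty .
\end{equation}
Their blow up theorem is for radial data, and assumes that $\mu\in C^1(0,\infty)$ and
\begin{equation}\label{slow}
\la\mu'(\la)/\mu(\la)\to0\quad\text{as }\la\to0_+ .
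\end{equation}
It is proved by deriving a lower bound inside the light cone and improving it infinitely many times, by John's iteration and the slicing method of Agemi--Kurokawa--Takamura \cite{AKT}. We know of no other proof. For $\mu\equiv1$, Takamura \cite{Takamura} gives a recent account of this method and of its alternatives.

\subsection{The origin of the critical condition}
For $t\ge1$ and $0<\theta\le1$, let
\begin{equation}\label{def-A}
A(t)=\int_1^t\frac{\mu^p(1/a)}{a}\,da,\qquad
A_\theta(t)=\int_{1/t}^1\frac{\mu^p(\theta\la)}{\la}\,d\la .
\end{equation}
The function $A_\theta$ was introduced in \cite{WZ}. Note that $A=A_1$, and that \eqref{dini} holds exactly when $A$ is bounded.

The following heuristic guides both halves of the paper. Suppose that $u\approx U(t-|x|)/(t+|x|)$ and put $H(\al)=\int^\al U^p$. Away from the light cone, Duhamel's formula suggests $U(\al)\approx\al^{-1/p}\mu(1/\al)H(\al)$, that is,
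$$H'\approx A'H^p,\qquad H(1)\approx\vep^p .$$
Such an $H$ stays of size $\vep^p$ while $A\ll\vep^{-p(p-1)}$, and becomes infinite when $A\sim\vep^{-p(p-1)}$.

\subsection{Main results}
Let $T(\vep)$ denote the forward lifespan of the classical solution of \eqref{nlw}.

\begin{thm}[Global existence]\label{global-thm}
Assume \eqref{F} and \eqref{dini}, and let $(f,g)\in C_c^3\times C_c^2$. Then there is $\vep_0>0$ such that \eqref{nlw} has a solution $u\in C^2(\R\times\R^3)$ whenever $|\vep|<\vep_0$.
\end{thm}

\begin{thm}[Blow up and sharp lifespan]\label{blowup-thm}
Assume \eqref{F}, and suppose that \eqref{dini} fails. Let $f=0$, and let $g\in C_c^2$ be nonnegative and not identically zero. Then $T(\vep)<\infty$ for every $\vep>0$. Moreover, there are $\vep_0,c,C>0$, depending only on $g$ and $\mu$, such that for $0<\vep\le\vep_0$,
\begin{equation}\label{life}
c\,\vep^{-p(p-1)}\le A_\vep(T(\vep))\le A(T(\vep))\le C\vep^{-p(p-1)} .
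\end{equation}
\end{thm}

\begin{remark}
Theorem \ref{global-thm} is \cite[Theorem 1.1]{WZ}. Theorem \ref{blowup-thm} contains \cite[Theorem 1.2]{WZ}, which requires \eqref{slow} and radial $g$, and gives the upper bound $A_\vep(T(\vep))\le C\vep^{-p(p-1)-\delta/p}$ for each small $\delta>0$.
\end{remark}

\begin{remark}
Let $\mu(\la)=(\log1/\la)^{-\gamma}$ near $0$. For $0\le\gamma<1/p$, \eqref{life} reads $\log T(\vep)\sim\vep^{-p(p-1)/(1-\gamma p)}$. For $\gamma=1/p$ it reads $\log\log T(\vep)\sim\vep^{-p(p-1)}$.
\end{remark}

The main simplification is in the proof of blow up, in Section \ref{sec-blow}. We take for $U(\al)$ the minimum of $(t+|x|)u$ on a piece of the cone $t-|x|=\al$, and show that
$$Y(\tau)=\int_0^\tau(1-a/\tau)^3\,U^p(a)\,da$$
obeys a first order inequality of the form predicted above. The factor $\mu$ is handled by
\begin{equation}\label{trunc}
F(z)\ge\mu(\la)\,(z^p-\la^p),\qquad z,\la\ge0,
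\end{equation}
which holds by monotonicity if $z\ge\la$, and by sign if $z<\la$. Because of \eqref{trunc}, we need no preliminary lower bound for $u$ in the interior of the cone, and no comparison between the values of $\mu$ at different scales other than monotonicity.

Several ingredients come from earlier work. Pointwise estimates based on the positivity of the fundamental solution are due to John \cite{John}. Reducing the critical problem to an integral inequality in the single variable $t-|x|$ goes back to Zhou \cite{Zhou}; see also Kubo--Ohta \cite{KO}. Yang and Zhou \cite{YZ} replaced John's iteration by a first order inequality for subcritical powers. Differentiating a cut-off integral with respect to its scale is an idea from the test function method of Ikeda--Sobajima \cite{IS} and Ikeda--Sobajima--Wakasa \cite{ISW}. Finally, the existence argument in Section \ref{sec-global} is that of \cite{John,WZ}, with essentially the weight of \cite[Section 5]{WZ}. We arrange it so that a single estimate gives both Theorem \ref{global-thm} and, in Section \ref{sec-lower}, the lower bound in \eqref{life}.

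\subsection*{Notation}
We write $r=|x|$, and $\chi$ denotes an indicator function. The constants implied by $\lesssim$, $\gtrsim$ and $\sim$ depend only on $f$, $g$ and $\mu$.

\section{Preliminaries}

We assume \eqref{F} from now on, and fix $R>0$ such that $f$ and $g$ vanish for $r\ge R$.

We use the standard local theory; see \cite[Chapter I, Theorem 5.1]{Sogge}. If $F\in C^2$, $F(0)=0$ and $(f,g)\in C^3_c\times C^2_c$, then \eqref{nlw} has a unique maximal solution $u\in C^2([0,T(\vep))\times\R^3)$, and $u$ is unbounded if $T(\vep)<\infty$. By finite speed of propagation, $u$ vanishes for $r\ge t+R$.

Duhamel's formula reads $u=u^0+LF(u)$, where $u^0=\vep\,\partial_tS(t)f+\vep S(t)g$ and
$$S(t)\phi(x)=\frac t{4\pi}\int_{\mathbb S^2}\phi(x+t\omega)\,d\omega,\qquad
LG(t)=\int_0^tS(t-s)G(s)\,ds .$$
Both $S(t)$ and $L$ preserve order. The condition $|x+t\omega|\le R$ forces $|t-r|\le R$, and it holds on a set of $\omega$ of measure $\lesssim(1+t)^{-2}$. This gives the usual bound
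\begin{equation}\label{free}
|u^0(t,x)|\lesssim|\vep|\,(1+t)^{-1}\chi_{|t-r|\le R}.
\end{equation}

For radial $\phi$ and $r>0$, we have the classical formula
\begin{equation}\label{radial}
S(t)\phi(x)=\frac1{2r}\int_{|t-r|}^{t+r}\la\,\phi(\la)\,d\la .
\end{equation}
Given $h\ge0$, we use the null coordinates
$$\al=t+h-r,\qquad\be=t+h+r .$$
Let $G$ be radial and locally bounded, and regard it as a function of these coordinates. Applying \eqref{radial} to $G(s,\cdot)$ and substituting $a=s+h-\la$, $b=s+h+\la$, we obtain for $r>0$
\begin{equation}\label{null}
LG(t,x)=\frac1{4(\be-\al)}\int_\al^\be\int_{-\infty}^\al(b-a)\,G(a,b)\,\chi_{a+b\ge2h}\,da\,db .
\end{equation}

Lastly, for $t\ge1$ and $0<\theta\le1$, the definition \eqref{def-A} and the monotonicity of $\mu$ give
\begin{equation}\label{A}
A_\theta(t)\le A(t)\le A(t/\theta)=A_\theta(t)+A(1/\theta)\le A_\theta(t)+\mu^p(1)\log\frac1\theta .
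\end{equation}

\section{Global existence: proof of Theorem \ref{global-thm}}\label{sec-global}

The next proposition holds whether or not \eqref{dini} does.

\begin{prop}\label{exist}
Let $(f,g)\in C_c^3\times C_c^2$. There are $\vep_1,c_1>0$ such that, if $0<\vep\le\vep_1$ and $T(\vep)<\infty$, then
$$A(T(\vep)+R+1)>c_1\vep^{-p(p-1)} .$$
\end{prop}

\begin{proof}
Take $h=R+1$, so that $u$ is supported in $\{1\le\al\le\be\}$. By \eqref{free}, there is $N>0$, independent of $\vep$, such that $\be|u^0|\le\eta/\al$ in this region, with $\eta=N\vep$. Define
$$W(\al)=\frac{2\eta}\al+(3\eta)^p\,\al^{-1/p}\mu(1/\al),\qquad\al\ge1,$$
and choose $\vep_1$ so small that $W\le1$. Set $c_1=3^{-p^2}N^{-p(p-1)}$, and suppose that the conclusion fails. Then, for $1\le\al\le T(\vep)+h$, Minkowski's inequality gives
\begin{equation}\label{W}
\|W\|_{L^p(1,\al)}\le2\eta+(3\eta)^pA^{1/p}(\al)\le3\eta .
\end{equation}

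We claim that
\begin{equation}\label{boot}
\be|u|\le W(\al),\qquad r\le t+R,
\end{equation}
for all $t\in[0,T(\vep))$. The inequality is strict at $t=0$. Suppose that it holds for $0\le t\le t_1$. For these times, $0\le F(u)\le\be^{-p}W^p(\al)\mu(1/\be)\chi_{\al\ge1}$, since $W\le1$. Hence \eqref{null} and \eqref{W} yield
$$0\le\be\,LF(u)\le\frac{(3\eta)^p\mu(1/\al)}4\cdot\frac\be{\be-\al}\int_\al^\be b^{1-p}\,db .$$
As $p-2=1/p<1$, we have
$$\frac\be{\be-\al}\int_\al^\be b^{1-p}\,db=p\,\al^{-1/p}\,\frac{1-(\al/\be)^{1/p}}{1-\al/\be}\le4\,\al^{-1/p}.$$
Adding the bound for $u^0$, we get $\be|u|\le W(\al)-\eta/\al$ for $t\le t_1$, first for $r>0$ and then for $r=0$ by continuity. Thus \eqref{boot} holds strictly on the compact set $\{t\le t_1,\ r\le t+R\}$, and the claim follows by the continuity argument.

In particular $|u|\le1$ on $[0,T(\vep))\times\R^3$, which contradicts $T(\vep)<\infty$.
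\end{proof}

\begin{proof}[Proof of Theorem \ref{global-thm}]
By \eqref{dini}, $A$ is bounded, so Proposition \ref{exist} forces $T(\vep)=\infty$ for small $\vep>0$. Applying this to the four pairs $(\pm f,\pm g)$ covers negative $\vep$ and negative times. The forward and backward solutions join to a $C^2$ function, because the equation determines $u_{tt}$ at $t=0$.
\end{proof}

\section{Blow up and upper bound of the lifespan}\label{sec-blow}

Let $f=0$ and let $g$ be as in Theorem \ref{blowup-thm}. After a translation in $x$, there is $\rho\in(0,1)$ such that $g\ge\rho$ for $r\le2\rho$. Fix $0<\vep\le1$ and $1<T<T(\vep)$. We shall prove that
\begin{equation}\label{upper}
A(T)\lesssim\vep^{-p(p-1)},
\end{equation}
with a constant independent of $\vep$ and $T$. In this section $h=0$.

\subsection{Reduction to one variable}
Since $g\ge0$ and $F\ge0$, we have $u\ge0$. For $0\le\al\le T$, set
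$$U(\al)=\min\big\{(t+|x|)\,u(t,x):\ t-|x|=\al,\ t+|x|\le T\big\}\ge0 .$$
Writing $x=(T-\al)y/2$ with $|y|\le1$, we see that $U$ is continuous.

\begin{lem}\label{one}
For $0<\al<T$,
\begin{equation}\label{U}
U(\al)\ge\vep\rho\,\al^2\chi_{\al\le\rho}+\frac\al4\int_0^\al(\al-a)\,F\Big(\frac{U(a)}{2\al}\Big)\,da .
\end{equation}
\end{lem}

\begin{proof}
We have $g\ge\rho\chi_{r\le2\rho}$. Also $F(u)\ge F(U(\al)/\be)\chi_{0<\al\le\be\le T}$, because $F$ is nondecreasing on $[0,\infty)$. Both minorants are radial. Hence, at a point with $0<\al<\be\le T$, \eqref{radial} and \eqref{null} give
$$u\ge\frac1{\be-\al}\int_\al^\be\Big[\vep\rho\,b\,\chi_{b\le2\rho}+\frac14\int_0^\al(b-a)\,F\Big(\frac{U(a)}b\Big)\,da\Big]\,db .$$
The bracket is nonnegative. For $\al\le b\le2\al$, it is at least $1/\al$ times the right side of \eqref{U}. These values of $b$ fill the fraction $\min\{1,\al/(\be-\al)\}\ge\al/\be$ of the interval $[\al,\be]$. So $\be u$ is at least the right side of \eqref{U}. By continuity this is also true where $r=0$, and it remains to take the minimum.
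\end{proof}

\subsection{A first order differential inequality}
For $1\le\tau\le T$, define
$$Y(\tau)=\int_0^\tau\Big(1-\frac a\tau\Big)^3U^p(a)\,da .$$
Then $Y\in C^1$, and
\begin{equation}\label{Yprime}
\tau Y'(\tau)=3\int_0^\tau\frac a\tau\Big(1-\frac a\tau\Big)^2U^p(a)\,da\ge0 .
\end{equation}
The first term in \eqref{U} shows that
\begin{equation}\label{seed}
Y(\tau)\ge Y(1)\ge(2\kappa\vep)^p,
\end{equation}
where $\kappa\in(0,1)$ is defined by $(2\kappa)^p=\int_0^\rho(1-a)^3(\rho a^2)^p\,da$.

\begin{prop}\label{ode}
For $1\le\tau\le T$,
\begin{equation}\label{bernoulli}
Y'(\tau)\gtrsim\frac{\mu^p(\kappa\vep\tau^{-2})}{\tau}\,Y^p(\tau).
\end{equation}
\end{prop}

\begin{proof}
We estimate $I=\int_0^\tau(1-\al/\tau)\,U(\al)\,d\al$ from both sides. Since $p>2$, H\"older's inequality and \eqref{Yprime} give
\begin{equation}\label{I-up}
I\le\Big(\int_0^\tau\frac\al\tau\Big(1-\frac\al\tau\Big)^pU^p\,d\al\Big)^{\frac1p}
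\Big(\int_0^\tau\Big(\frac\al\tau\Big)^{-\frac1{p-1}}d\al\Big)^{1-\frac1p}
\lesssim\tau\,Y'(\tau)^{1/p}.
\end{equation}

For the lower bound, insert the second term of \eqref{U} into $I$, use $F(U(a)/2\al)\ge F(U(a)/2\tau)$, and exchange the order of integration. As
$$\int_a^\tau\al\,(\tau-\al)(\al-a)\,d\al=\frac{(\tau+a)(\tau-a)^3}{12}\ge\frac{\tau^4}{12}\Big(1-\frac a\tau\Big)^3,$$
we obtain, with the help of \eqref{trunc},
$$I\ge\frac{\tau^3}{48}\int_0^\tau\Big(1-\frac a\tau\Big)^3F\Big(\frac{U(a)}{2\tau}\Big)\,da
\ge\frac{\tau^3}{48}\,\mu(\la)\Big(\frac{Y(\tau)}{(2\tau)^p}-\frac{\tau\la^p}4\Big)$$
for every $\la\ge0$. Choose $\la=\kappa\vep\tau^{-2}$. Then $\tau\la^p\le(\kappa\vep/\tau)^p\le(2\tau)^{-p}Y(\tau)$ by \eqref{seed}, and therefore
\begin{equation}\label{I-low}
I\gtrsim\tau^{3-p}\mu(\kappa\vep\tau^{-2})\,Y(\tau).
\end{equation}
Since $p(2-p)=-1$, \eqref{I-up} and \eqref{I-low} imply \eqref{bernoulli}.
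\end{proof}

Divide \eqref{bernoulli} by $Y^p$ and integrate over $[1,T]$. By \eqref{seed},
$$\frac12A_{\kappa\vep}(T^2)=\int_1^T\frac{\mu^p(\kappa\vep\tau^{-2})}\tau\,d\tau\lesssim Y(1)^{1-p}\lesssim\vep^{-p(p-1)} .$$
Now \eqref{A} gives
$$A(T)\le A(T^2)\le A_{\kappa\vep}(T^2)+\mu^p(1)\log\frac1{\kappa\vep}\lesssim\vep^{-p(p-1)},$$
which is \eqref{upper}.

If \eqref{dini} fails, then $A(T)\to\infty$ as $T\to\infty$, so \eqref{upper} shows that $T(\vep)<\infty$ for $0<\vep\le1$. For $\vep>1$, apply this with $(1,\vep g)$ in place of $(\vep,g)$. Letting $T\uparrow T(\vep)$ in \eqref{upper}, we also get the last inequality in \eqref{life} whenever $\vep\le1$ and $T(\vep)>1$.

\section{The lower bound of the lifespan}\label{sec-lower}

We now complete the proof of Theorem \ref{blowup-thm}. Since $T(\vep)<\infty$, Proposition \ref{exist} applies for $0<\vep\le\vep_1$, and it shows that $T(\vep)\to\infty$ as $\vep\to0_+$. So for small $\vep$ we have $T(\vep)>1$ and $T(\vep)+R+1\le T(\vep)/\vep$. By \eqref{A},
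$$c_1\vep^{-p(p-1)}<A(T(\vep)/\vep)\le A_\vep(T(\vep))+\mu^p(1)\log\frac1\vep .$$
For small $\vep$, the last term is at most half of the left side. This proves the first inequality in \eqref{life} with $c=c_1/2$. The middle inequality is part of \eqref{A}. \qed

\end{document}
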